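\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{invariant}{Invariant}
\newtheorem{definition}{Definition}
\newcommand{\abs}[1]{\left|#1\right|}

\begin{document}
\title{Recursive Divisions of Planar Graphs in Linear Time\\ from a Single Dual Spanning Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An \emph{$r$--division with few holes} covers an $n$-vertex plane graph by $O(n/r)$ regions, each with at most $r$ vertices, $O(\sqrt r)$ boundary vertices, and $O(1)$ faces that the graph itself does not have. Klein, Mozes, and Sommer proved that, for a triangulation, such divisions can be found for all $r$ at once, arranged in one binary \emph{decomposition tree}, in linear time.

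We give a short, self-contained proof of their theorem. All our regions are subtrees of one spanning tree of the dual, and they are found by greedily contracting edges. The algorithm is a four-step loop that uses only graph searches, lists, and arrays. It needs no separator theorem and no dynamic trees. Each region has at most three holes, and each hole is a simple cycle.
\end{abstract}

\section{Introduction}

Many algorithms for planar graphs start by cutting the input into small pieces that meet in few vertices. Frederickson~\cite{Fre87} obtained such pieces by applying the separator theorem of Lipton and Tarjan~\cite{LT79} recursively, and called the result an $r$--division. Goodrich~\cite{Goo95} showed how to carry out a recursion of this kind in linear time. The linear-time shortest-path algorithm of Henzinger, Klein, Rao, and Subramanian~\cite{HKRS97} uses a nested sequence of divisions.

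Algorithms that exploit the embedding, such as those of~\cite{KS98,INSW11}, also need the boundary of each piece to lie on a constant number of faces, called \emph{holes}. The usual way to achieve this is to recurse on Miller's cycle separators~\cite{Mil86}. Klein, Mozes, and Sommer~\cite{KMS13} gave a linear-time algorithm that produces $r$--divisions with few holes for all $r$ simultaneously. Independently, Arge, van Walderveen, and Zeh~\cite{AWZ13} achieved linear time for one prescribed value of~$r$.

The proof in~\cite{KMS13} has many parts. A cycle separator is found in sublinear time by a binary search over nested level cycles. Holes are retriangulated with artificial vertices, and the embedding, two spanning trees, and the level cycles are kept up to date in splay trees, Euler-tour trees, and dynamic trees. The separators balance three different quantities in rotation, and the regions are counted by a two-phase analysis. Har-Peled and Nayyeri~\cite{HN17} later simplified the computation of a single cycle separator. For the whole hierarchy we know of no simpler proof, and current work still invokes~\cite{IKM26,KW26} or adapts~\cite{SZ26} the original construction.

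\subsection*{Contributions}
We reprove the three theorems of~\cite{KMS13}: on a single division (Theorem~\ref{thm:division}), on the decomposition tree (Theorem~\ref{thm:tree}), and on recursive divisions (Theorem~\ref{thm:recursive}). The proof uses none of the machinery listed above, and assumes only Euler's formula and two textbook facts about planar duality.

As in~\cite{KMS13}, the algorithm is deterministic and the regions are connected. The bound on the number of holes drops from twelve to three, and the holes become simple cycles. Our tree is not built from balanced separators, and we do not claim that the two children of a node have comparable sizes. The theorems do not ask for this.

\subsection*{Techniques}
Let $T$ be a spanning tree of the graph. The remaining edges form a spanning tree $T^*$ of the dual, of maximum degree three. We cut $T^*$ into subtrees with at most three incident edges each. Such a subtree has at most three holes, and its boundary lies on three fundamental cycles of $T$.

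To get short boundaries for $r\approx h^2$, we put into $T$ a forest $F$ of $O(n/h)$ edges that spans every $h$th breadth-first level. Then every fundamental cycle has only $O(h)$ edges outside $F$. We charge $h$ to a face for each of its edges in $F$, so a subtree of weight $O(h^2)$ also has only $O(h)$ boundary edges inside $F$. Thus one partition of a weighted tree controls size, boundary, and holes together.

The same argument works for any larger forest $F$. We therefore handle the values of $h$ from large to small, and add to $F$ the fundamental cycles already used, minus their nontree edges. This preserves all earlier cuts, so the divisions are nested. Since $F$ stays small, $T$ differs little from the breadth-first tree, and a precomputed partition of the dual of that tree lets us process each scale in sublinear time.

Several ingredients are borrowed. Levels and fundamental cycles were combined by Lipton and Tarjan~\cite{LT79}, and were used to cut a graph into many pieces at once by Aleksandrov and Djidjev~\cite{AD96} and in~\cite{AWZ13}. Choosing the lightest residue class of levels is Baker's technique~\cite{Bak94}, which also appears in~\cite{HN17}; contracting the chosen levels is in the spirit of Klein~\cite{Kle08}. Our tree partition is a weighted form of Frederickson's clustering for topology trees~\cite{Fre85,Fre97}, where one also reopens only the clusters touched by a change. The plan of reusing one breadth-first search at all scales comes from~\cite{Goo95,KMS13}. What we add is the growing forest and the weighting that goes with it.

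\subsection*{Outline}
Section~\ref{sec:prelim} states the theorems and describes the tree partition. Section~\ref{sec:main} presents the algorithm and shows that its output is correct. Section~\ref{sec:time} bounds the running time.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and Planar Duality}
Throughout, $G$ is a biconnected triangulated plane graph on $n$ vertices. As in~\cite{KMS13}, it is simple and comes with its embedding. The case $n=3$ is trivial, so we assume $n\ge4$. There are $3n-6$ edges and $2n-4$ faces, and the dual $G^*$ is cubic. An edge has the same name in $G$ and in $G^*$, and we identify a forest with its set of edges.

For a set $X$ of vertices of $G$ or of $G^*$, let $\delta(X)$ be the set of edges of that graph with exactly one end in $X$. It is a \emph{simple cut} if $X$ and its complement are nonempty and induce connected subgraphs. If $X$ is a subtree of a tree, the tree edges with exactly one end in $X$ are the \emph{exits} of $X$.

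\begin{fact}[\cite{Whi32}]\label{fact:cut}
The simple cuts of $G^*$ are the simple cycles of $G$, and the simple cuts of $G$ are the simple cycles of $G^*$.
\end{fact}

\begin{fact}[\cite{vS47}]\label{fact:cotree}
The edges outside a spanning tree $T$ of $G$ form a spanning tree $T^*$ of $G^*$, the \emph{cotree}. For $e\in T^*$, the unique cycle of $T+e$, called the \emph{fundamental cycle} of $e$, is $\delta(X)$, where $X$ is either component of $T^*-e$.
\end{fact}

\subsection{Divisions}
The definitions in this subsection and the next are those of~\cite{KMS13}.

\begin{definition}
A \emph{region} is the subgraph of $G$ formed by a set of edges. Its \emph{holes} are those of its faces that are not faces of $G$. A \emph{division} is a family of regions that covers all edges, and its \emph{boundary vertices} are the vertices that lie in two or more regions.
\end{definition}

\begin{definition}
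An \emph{$r$--division with few holes} is a division into $O(n/r)$ regions such that
\begin{itemize}
\item each region has at most $r$ vertices, $O(\sqrt r)$ boundary vertices, and $O(1)$ holes, and
\item an edge shared by two regions lies on a hole of both.
\end{itemize}
For $r\ge n$, the single region $G$ counts as such a division.
\end{definition}

\begin{theorem}\label{thm:division}
Given $G$ and $r\geq3$, an $r$--division with few holes can be computed in $O(n)$ time. Each region is connected and has at most three holes. The holes of a region are simple cycles of total length $O(\sqrt r)$.
\end{theorem}

\subsection{Recursive Divisions and Decomposition Trees}

\begin{definition}
A \emph{decomposition tree} is a rooted tree whose leaves carry the regions of a division. The region of a node is the union of the regions at the leaves below it. The tree \emph{admits} a division if that division consists of regions of its nodes.
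\end{definition}

\begin{theorem}\label{thm:tree}
Given $G$, one can compute in $O(n)$ time a binary decomposition tree that admits, for every $r\ge3$, an $r$--division with few holes as in Theorem~\ref{thm:division}. The region of every node is connected and has at most three holes.
\end{theorem}

\begin{definition}
Let $\bm r=(r_1,r_2,\dots)$ increase exponentially. A \emph{recursive $\bm r$--division with few holes} is a decomposition tree in which, for each $j$, the regions at height $j$ form an $r_j$--division with few holes.
\end{definition}

\begin{theorem}\label{thm:recursive}
For any such $\bm r$ with $r_1\ge3$, a recursive $\bm r$--division with few holes can be extracted from the tree of Theorem~\ref{thm:tree} in $O(n)$ time.
\end{theorem}

\subsection{Contracting a Tree}
Let $Q$ be a tree of maximum degree at most three, with node weights $w(x)\in[0,t]$ that sum to $W$. Let $C$ be a set of edges of $Q$. The procedure $\textsc{Contract}(Q,C,t)$ repeats the following step as long as possible: contract an edge $xy\notin C$ with
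\[
w(x)+w(y)\le t\qquad\text{and}\qquad \deg(x)+\deg(y)\le5,
\]
and give the new node weight $w(x)+w(y)$. The surviving edges keep their names. The resulting tree $Q'$ contains $C$, and again has degrees at most three and weights at most $t$.

\begin{lemma}\label{lem:contract}
\textsc{Contract} runs in time linear in the size of $Q$. Moreover:
\begin{enumerate}
\item[(a)] $Q'$ has at most $2\abs C+6W/t$ edges.
\item[(b)] If $W=0$ and each component of $Q-C$ has at most three exits, then the edge set of $Q'$ is $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Keep a list of edges to be tested, initially all of them. A contraction takes constant time and affects the test only for the at most three edges at the new node, which we append to the list. This gives the time bound.

(a) Suppose $Q'$ has $q\geq 1$ edges. It has two more leaves than nodes of degree three, so it has at most $q/2$ nodes of degree three, and hence at most $q/2$ edges join two of them. Every other edge $xy$ is in $C$ or has $w(x)+w(y)>t$. The sum of $w(x)+w(y)$ over all edges is at most $3W$. Hence $q\le q/2+\abs C+3W/t$.

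(b) Every edge of $Q'-C$ joins two nodes of degree three. A component of $Q'-C$ with $k\ge2$ nodes would therefore have $3k-2(k-1)\ge4$ exits.
\end{proof}

\section{Computing a Decomposition Tree}\label{sec:main}

\subsection{Levels and the Primal Tree}\label{sec:levels}
Fix a breadth-first-search tree $B$ of $G$, with root $\rho$. The \emph{level} $\ell(v)$ is the distance from $\rho$ to $v$. Parents always refer to $B$, and the \emph{parent edge} of $v\ne\rho$ joins $v$ to its parent.

Let $I$ be the largest integer with $16^I\le n$. For $0\le i\le I$ we choose a residue $a_i$ modulo $4^i$, and call a level \emph{$i$-special} if it is $0$ or is congruent to $a_i$ modulo $4^i$. Let $L_i$ be the set of edges whose two ends lie on the same $i$-special level. Start with $a_0=0$, and let $a_{i+1}$ be the one among the four residues congruent to $a_i$ modulo $4^i$ that minimizes $\abs{L_{i+1}}$. No edge has both ends on level $0$, so
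\begin{equation}\label{eq:L}
\abs{L_i}\le 3n/4^i .
\end{equation}
One scan of $L_i$ yields $L_{i+1}$, so all these sets are found in $O(n)$ time.

Let $F$ be a forest in $G$, regarded as containing every vertex. In each component of $F$, fix a vertex of minimum level and call it the \emph{top}. Let $T(F)$ consist of $F$ and the parent edges of all tops other than $\rho$. Each of these parent edges leads to a component whose top has smaller level, so $T(F)$ is a spanning tree.

The \emph{climb} from a vertex $x$ lists the edges outside $F$ on the path in $T(F)$ from $x$ to $\rho$. It is empty if $x$ is in the component of $\rho$. Otherwise it consists of the edge from the top of $x$'s component to its parent $y$, followed by the climb from $y$. The \emph{$h$-climb} consists of the first $h$ edges of the climb, or all of them if there are fewer.

\begin{lemma}\label{lem:climb}
Let $h=4^i$, and suppose that the ends of every edge of $L_i$ are connected in $F$. Then the ends of every edge $uv$ of $G$ are connected in the union of $F$ and the $h$-climbs from $u$ and $v$.
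\end{lemma}

\begin{proof}
Assume $\ell(u)\ge\ell(v)$, so $\ell(u)\geq1$. Let $\lambda$ be the largest $i$-special level less than $\ell(u)$. Then $\ell(u)\le\lambda+h$. In the subgraph induced by the vertices of level greater than $\lambda$, let $K$ be the component that contains $u$. Let $N$ be the set of vertices outside $K$ that have a neighbor in $K$. Every vertex of $N$ has level $\lambda$, and $v\in K\cup N$.

We first show that $N$ induces a connected subgraph; this is folklore (compare~\cite[Lemma~15]{HW25}). Every child of a vertex of $K$ is in $K$, so every vertex outside $K$ reaches $\rho$ in $B$ without entering $K$. Thus $\delta(K)$ is a simple cut, and by Fact~\ref{fact:cut} it is a cycle of $G^*$. Consecutive edges of this cycle lie on a common triangle, so their ends in $N$ are equal or adjacent. Hence $N$ is connected. The edges it induces belong to $L_i$, so $N$ lies in a single component $A$ of $F$.

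Now let $x\in K\cup N$ be a vertex not in $A$. Its component in $F$ meets $K$ and avoids $N$, so it is contained in $K$. The first edge of the climb from $x$ therefore leads to a vertex of $K\cup N$ of level less than $\ell(x)$. Starting from $u$ or $v$, the level is at most $\lambda+h$, and it stays above $\lambda$ until $A$ is reached. So both climbs reach $A$ within $h$ edges.
\end{proof}

\subsection{The Algorithm}
Algorithm~\ref{alg:divide} grows a forest $F$ and a set $C$ of edges at which the cotree is cut.

\begin{algorithm}[ht]
\DontPrintSemicolon
$F\leftarrow\emptyset$, \ $C\leftarrow\emptyset$\;
\For{$i=I,I-1,\dots,0$, with $h=4^i$,}{
 add the edges of $L_i$ to $F$ one by one, skipping those that would close a cycle\label{line:levels}\;
 $T\leftarrow T(F)$, and give each face the weight $1+h\cdot(\text{number of its edges in }F)$\label{line:tree}\;
 $C\leftarrow$ the edge set of $\textsc{Contract}(T^*,C,100h^2)$\label{line:contract}\;
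 add to $F$ the $h$-climbs, taken in $T$, from both ends of every edge of $C$\label{line:freeze}\;
}
\caption{\textsc{Divide}$(G)$\label{alg:divide}}
\end{algorithm}

Let $C_i$ be the value of $C$ at the end of iteration $i$. Then $C_I\subseteq\dots\subseteq C_0$. All that we use about Line~\ref{line:contract} is Lemma~\ref{lem:contract}(a) and the bounds on degrees and weights. The call may therefore start, instead of from $T^*$, from any tree obtained from $T^*$ by contracting edges outside $C$, provided its degrees are at most three and its weights at most $100h^2$. Section~\ref{sec:time} uses this freedom.

\begin{invariant}\label{inv}
Between iterations, $F$ is a forest disjoint from $C$, and the ends of every edge of $C$ are connected in $F$.
\end{invariant}

Indeed, Line~\ref{line:levels} preserves these properties. They imply that the tree $T\supseteq F$ contains no edge of $C$, so Line~\ref{line:contract} is well defined. Afterwards $C$ is still a subset of $T^*$. Line~\ref{line:freeze} adds only edges of $T$, and by Lemma~\ref{lem:climb} it connects the ends of every edge of $C$.

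Let $S$ be the cotree $T^*$ of the last iteration. The components of $S-C_i$ are called the \emph{$i$-clusters}.

\begin{lemma}\label{lem:persist}
The $i$-clusters have the same sets of faces and the same exits as the components of $T^*-C_i$ in iteration $i$.
\end{lemma}

\begin{proof}
At the end of iteration $i$, the fundamental cycle of each $e\in C_i$ lies in $F+e$. Since $F$ only grows, $e$ has this same fundamental cycle in every later iteration. By Fact~\ref{fact:cotree}, two faces are in the same component of $T^*-C_i$ if and only if none of these cycles separates them. The exits of a component are the edges of $C_i$ that bound one of its faces.
\end{proof}

\subsection{Number of Clusters}

\begin{lemma}\label{lem:count}
At the end of iteration $i$ we have $\abs C\le n/h^2$ and $\abs F\le8n/h$.
\end{lemma}

\begin{proof}
By induction, the iteration starts with $\abs C\le n/(16h^2)$ and $\abs F\le2n/h$; this also holds for the first iteration. By~\eqref{eq:L}, $\abs F\le5n/h$ after Line~\ref{line:levels}. The total weight is then at most $2n+2h\abs F\le12n$, and no face weighs more than $1+3h\le 100h^2$. By Lemma~\ref{lem:contract}(a), after Line~\ref{line:contract},
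\[
\abs C\le\frac{2n}{16h^2}+\frac{6\cdot12n}{100h^2}\le\frac n{h^2}.
\]
Line~\ref{line:freeze} adds at most $2h\abs C\le2n/h$ edges to $F$.
\end{proof}

\subsection{Number of Faces and Boundary Edges}

\begin{lemma}\label{lem:cluster}
Let $h=4^i$. An $i$-cluster $X$ has at most three exits and at most $100h^2$ faces, and $\abs{\delta(X)}\le109h$.
\end{lemma}

\begin{proof}
Consider $F$, $T$, and the weights in Line~\ref{line:tree} of iteration $i$. By Lemma~\ref{lem:persist}, $X$ is a node of the tree returned by \textsc{Contract}, so it has at most three exits and weight at most $100h^2$. The weight bounds the number of faces, and also shows that at most $100h$ edges of $\delta(X)$ are in $F$.

An edge of $\delta(X)$ joins $X$ to a component of $T^*-X$, which is attached to $X$ by some exit $e$. By Fact~\ref{fact:cotree}, that edge lies on the fundamental cycle of $e$. By Lemma~\ref{lem:climb}, this cycle has at most $2h+1$ edges outside $F$. So $\abs{\delta(X)}\le100h+3(2h+1)\le109h$.
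\end{proof}

\subsection{Number of Holes}
For a set $X$ of faces, let $R(X)$ be the region formed by their edges.

\begin{lemma}\label{lem:holes}
Let $X$ be a subtree of $S$ with at most three exits. Then $R(X)$ is connected and has at most $\abs X+2$ vertices. Besides the faces in $X$ it has at most three faces. They are bounded by simple cycles, which partition $\delta(X)$. If no exit of $X$ leads to a leaf of $S$ outside $X$, all of them are holes.
\end{lemma}

\begin{proof}
The triangles of $X$ can be ordered so that each but the first shares an edge with an earlier one. This gives the first claim.

We obtain $R(X)$ from $G$ by deleting the edges that have neither face in $X$. So, besides the faces in $X$, it has one face for each component $Y$ of $G^*-X$, and this face is bounded by $\delta(Y)$. Each $Y$ is a union of components of $S-X$, of which there are at most three. The complement of $Y$ is connected in $G^*$, because $X$ is connected and the other components are adjacent to it. By Fact~\ref{fact:cut}, $\delta(Y)$ is a simple cycle. Finally, if no exit leads to a leaf, each $Y$ contains at least two faces of $G$ and so forms a hole.
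\end{proof}

\subsection{Admitting an $r$--division}\label{sec:admit}
A single triangle surrounded by a region does not count as a hole, so we avoid cutting off leaves of $S$. Let $D_i$ be $C_i$ without the edges incident to leaves of $S$, and let $\mathcal P_i$ be the set of components of $S-D_i$. We still have $D_I\subseteq\dots\subseteq D_0$.

\begin{lemma}\label{lem:division}
Let $h=4^i$. The regions $R(X)$ for $X\in\mathcal P_i$ form a division into at most $2n/h^2$ connected regions. Each has at most $105h^2$ vertices and at most three holes, which are simple cycles of total length at most $112h$. Every boundary vertex and every shared edge of a region lies on one of its holes.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:count}, $\abs{\mathcal P_i}\le n/h^2+1\le2n/h^2$. Since $S$ has at least four nodes, no two of its leaves are adjacent. So each $X\in\mathcal P_i$ is an $i$-cluster together with at most three leaves of $S$, attached at exits of the cluster. Attaching a leaf creates no new exit and increases $\abs{\delta(X)}$ by at most one. By Lemma~\ref{lem:cluster}, $X$ has at most three exits, $\abs X\le100h^2+3$, and $\abs{\delta(X)}\le109h+3$. No exit leads to a leaf, so Lemma~\ref{lem:holes} gives the stated bounds and shows that the edges on holes are exactly those of $\delta(X)$.

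An edge or vertex that $R(X)$ shares with another region is incident both to a face in $X$ and to a face outside $X$. Such an edge is in $\delta(X)$, and such a vertex is an end of an edge of $\delta(X)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:division}--\ref{thm:recursive}]
Run \textsc{Divide}, which takes $O(n)$ time by Lemma~\ref{lem:time} below. Create a leaf of the decomposition tree for each face, carrying the triangle that bounds it. Let $Q$ be $S$ with all weights zero, and put $D_{I+1}=\emptyset$. For $i=0,1,\dots,I+1$, replace $Q$ by $\textsc{Contract}(Q,D_i,1)$, and record each contraction as a new node with two children. By Lemma~\ref{lem:contract}(b), the nodes of $Q$ after step $i\le I$ are the members of $\mathcal P_i$, and the last step leaves a single node. This takes time $O(n+\sum_i(\abs{D_i}+1))=O(n)$. Every node created is a subtree of $S$ with at most three exits, so Lemma~\ref{lem:holes} applies to its region.

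Given $r\geq 3$, choose nodes as follows. If $r\ge n$, take the root. Otherwise, if $r<105$, take the $2n-4$ leaves, each of which is a triangle with one hole. Otherwise take $\mathcal P_i$ for the largest $i$ with $105\cdot16^i\le r$. Then $i\le I$, and $h=4^i$ satisfies $105h^2\le r<1680h^2$, so Lemma~\ref{lem:division} shows that we have an $r$--division with few holes. This proves Theorem~\ref{thm:tree}. The chosen nodes partition the faces, so their regions can be listed in $O(n)$ time, which proves Theorem~\ref{thm:division}.

The chosen partition only gets coarser as $r$ grows. For Theorem~\ref{thm:recursive}, take one copy of the chosen nodes for each $r_j$, stopping at the first $r_j\ge n$, or adding the root if there is none. There are $O(n)$ copies in all, since the terms $n/r_j$ decrease geometrically. One traversal of the binary tree links each face to its ancestor chosen for $r_1$, and each node chosen for $r_j$ to its ancestor chosen for $r_{j+1}$, where a node counts as its own ancestor.
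\end{proof}

For a single value of $r$, the next section is not needed. One iteration of the loop, started from $F=C=\emptyset$ with the appropriate $h$ and implemented naively, takes $O(n)$ time and already gives Lemma~\ref{lem:division}.

\section{Implementing the Iterations Efficiently}\label{sec:time}

\subsection{The Preprocessing Step}
Besides $B$ and the sets $L_i$, we compute partitions of the cotree $B^*$ of $B$. Let $Q_0$ be $B^*$ with unit weights, and let $Q_i=\textsc{Contract}(Q_{i-1},\emptyset,2^i)$ for $1\le i\le I$. By Lemma~\ref{lem:contract}, $Q_i$ has at most $12n/2^i$ edges, so all these trees are built in $O(n)$ time. A node of $Q_i$ is a subtree of $B^*$ with at most $2^i$ faces and at most three exits. We call it a \emph{block}.

\subsection{The Cost of an Iteration}

\begin{lemma}\label{lem:time}
Iteration $i$ can be carried out in $O(n/2^i)$ time. Hence \textsc{Divide} runs in $O(n)$ time.
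\end{lemma}

\begin{proof}
By~\eqref{eq:L} and Lemma~\ref{lem:count}, the sets $L_i$, $F$, and $C$ have size $O(n/h)$, where $h=4^i$. We store them as lists. Marks on vertices, edges, and faces are kept in arrays that are allocated once; at the end of an iteration we erase the entries it wrote.

\emph{Lines~\ref{line:levels} and~\ref{line:tree}.} Find the components of $F$, and add a spanning forest of the graph that $L_i$ forms on them. Then search $F$ again, and store at each end of an edge of $F$ the top of its component. Every other vertex is its own top. These searches visit only ends of edges of $F\cup L_i$, so they take $O(n/h)$ time. We do not write down $T$ or the weights. An edge is in $T$ if and only if it is in $F$ or is the parent edge of a top, so membership in $T$ and the weight of a face can be determined in constant time.

\emph{Line~\ref{line:contract}.} Let $M$ consist of $F$, $C$, and the parent edges of the ends of edges of $F$. Then $\abs M=O(n/h)$, and an edge outside $M$ is in $T$ if and only if it is in $B$. Call a block of $Q_i$ \emph{dirty} if one of its faces is bounded by an edge of $M$, and \emph{clean} otherwise. A clean block is a subtree of $T^*$, with the same exits as in $B^*$. It contains no edge of $C$, and its weight is its number of faces, which is at most $2^i\le100h^2$. We may therefore start \textsc{Contract} from the tree $Q$ obtained from $T^*$ by contracting every clean block. At most $2\abs M$ blocks are dirty, so the size of $Q$ is
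\[
O\bigl(n/2^i+2^i\abs M\bigr)=O(n/2^i).
\]

To build $Q$, copy $Q_i$, mark its edges, and expand every dirty block back into its subtree of $B^*$. The dirty blocks are found from the faces of the edges of $M$. A search in $B^*$ from such a face that does not cross marked edges lists its block in $O(2^i)$ time, and meets the edges of $Q_i$ that have to be reattached. Then delete the edges of $T\setminus B$ and insert those of $B\setminus T$. All of them are in $M$, so their ends are by now single faces. Finally, set the weights of the expanded faces. Building $Q$ and running \textsc{Contract} on it take $O(n/2^i)$ time.

\emph{Line~\ref{line:freeze}.} With the stored tops, each edge of a climb costs constant time. The total is $O(h\abs C)=O(n/h)$.

In the last iteration, where $i=0$, we can afford to write down $S$ explicitly. Summing $O(n/2^i)$ over $i$ and adding the preprocessing time gives $O(n)$.
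\end{proof}

\begin{thebibliography}{AvWZ13}

\bibitem[AD96]{AD96}
L.~Aleksandrov and H.~Djidjev.
Linear algorithms for partitioning embedded graphs of bounded genus.
\emph{SIAM J.\ Discrete Math.}, 9(1):129--150, 1996.

\bibitem[AvWZ13]{AWZ13}
L.~Arge, F.~van Walderveen, and N.~Zeh.
Multiway simple cycle separators and I/O-efficient algorithms for planar graphs.
In \emph{Proc.\ 24th SODA}, pages 901--918, 2013.

\bibitem[Bak94]{Bak94}
B.~S. Baker.
Approximation algorithms for NP-complete problems on planar graphs.
\emph{JACM}, 41(1):153--180, 1994.

\bibitem[Fre85]{Fre85}
G.~N. Frederickson.
Data structures for on-line updating of minimum spanning trees, with applications.
\emph{SIAM J.\ Comput.}, 14(4):781--798, 1985.

\bibitem[Fre87]{Fre87}
G.~N. Frederickson.
Fast algorithms for shortest paths in planar graphs, with applications.
\emph{SIAM J.\ Comput.}, 16(6):1004--1022, 1987.

\bibitem[Fre97]{Fre97}
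G.~N. Frederickson.
Ambivalent data structures for dynamic 2-edge-connectivity and $k$ smallest spanning trees.
\emph{SIAM J.\ Comput.}, 26(2):484--538, 1997.

\bibitem[Goo95]{Goo95}
M.~T. Goodrich.
Planar separators and parallel polygon triangulation.
\emph{J.\ Comput.\ Syst.\ Sci.}, 51(3):374--389, 1995.

\bibitem[HKRS97]{HKRS97}
M.~R. Henzinger, P.~N. Klein, S.~Rao, and S.~Subramanian.
Faster shortest-path algorithms for planar graphs.
\emph{J.\ Comput.\ Syst.\ Sci.}, 55(1):3--23, 1997.

\bibitem[HN17]{HN17}
S.~Har-Peled and A.~Nayyeri.
A simple algorithm for computing a cycle separator.
arXiv:1709.08122, 2017.

\bibitem[HW25]{HW25}
K.~Hendrey and D.~R. Wood.
Short paths in the planar graph product structure theorem.
arXiv:2502.01927, 2025.

\bibitem[IKM$^+$26]{IKM26}
Y.~Inoue, K.~Kawarabayashi, A.~Miyashita, B.~Mohar, C.~Thomassen, and M.~Thorup.
Four-coloring planar graphs in linear time.
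arXiv:2610.39753, 2026.

\bibitem[INSW11]{INSW11}
G.~F. Italiano, Y.~Nussbaum, P.~Sankowski, and C.~Wulff-Nilsen.
Improved algorithms for min cut and max flow in undirected planar graphs.
In \emph{Proc.\ 43rd STOC}, pages 313--322, 2011.

\bibitem[Kle08]{Kle08}
P.~N. Klein.
A linear-time approximation scheme for TSP in undirected planar graphs with edge-weights.
\emph{SIAM J.\ Comput.}, 37(6):1926--1952, 2008.

\bibitem[KMS13]{KMS13}
P.~N. Klein, S.~Mozes, and C.~Sommer.
Structured recursive separator decompositions for planar graphs in linear time.
In \emph{Proc.\ 45th STOC}, 2013. Full version: arXiv:1208.2223.

\bibitem[KS98]{KS98}
P.~N. Klein and S.~Subramanian.
A fully dynamic approximation scheme for shortest paths in planar graphs.
\emph{Algorithmica}, 22(3):235--249, 1998.

\bibitem[KW26]{KW26}
A.~Karczmarz and M.~W{\l}odarczyk.
Breaking two barriers for dynamic planar reachability.
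arXiv:2610.13473, 2026.

\bibitem[LT79]{LT79}
R.~J. Lipton and R.~E. Tarjan.
A separator theorem for planar graphs.
\emph{SIAM J.\ Appl.\ Math.}, 36(2):177--189, 1979.

\bibitem[Mil86]{Mil86}
G.~L. Miller.
Finding small simple cycle separators for 2-connected planar graphs.
\emph{J.\ Comput.\ Syst.\ Sci.}, 32(3):265--279, 1986.

\bibitem[SZ26]{SZ26}
A.~Suk and S.~Zhou.
Planar $r$-divisions with boundary control and applications.
arXiv:2612.07619, 2026.

\bibitem[vS47]{vS47}
K.~G.~C. von Staudt.
\emph{Geometrie der Lage}.
Bauer und Raspe, N\"urnberg, 1847.

\bibitem[Whi32]{Whi32}
H.~Whitney.
Non-separable and planar graphs.
\emph{Trans.\ AMS}, 34(2):339--362, 1932.

\end{thebibliography}
\end{document}
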